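\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of concentration on minimal submanifolds]{A short proof of concentration on minimal submanifolds for a Yamabe type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Musso and Pistoia found solutions of a Yamabe type equation, with exponent close to a higher critical one, that concentrate on a non-degenerate minimal submanifold. We give a short, self-contained proof of their theorem. The approximate solution comes from repeating one linear correction. Resonances are controlled by a virial identity, without splitting the linearized operator into modes. As in the original argument, the potential is taken to be smooth near the submanifold. The proof needs codimension at least five rather than seven.
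\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

On a closed connected Riemannian manifold $(M,g)$ of dimension $m$, consider positive solutions of
$$-\Delta_gu+hu=u^{q-1},$$
where $h\in C^2(M)$ and the operator $P:=-\Delta_g+h$ is coercive. For $2<q<\frac{2m}{m-2}$ a solution is found by minimization. The case $q=\frac{2m}{m-2}$ includes the Yamabe problem, and for nearby exponents Micheletti, Pistoia and V\'etois \cite{mpv} obtained solutions that blow up at a point. Blow-up along a submanifold of dimension $k\ge1$ is governed by the critical exponent of dimension $N:=m-k$. This leads to the problem
\begin{equation}\label{pb}
-\Delta_gu+hu=u^{q_\e-1},\quad u>0\ \text{ in }M,\qquad q_\e=2^*_{m,k}\pm\e,\quad 2^*_{m,k}=\frac{2N}{N-2},
\end{equation}
with $\e>0$ small. It was studied by D\'avila, Pistoia and Vaira \cite{dpv} for closed geodesics, by Ghimenti, Micheletti and Pistoia \cite{gmp} under symmetry assumptions, and by Deng, Musso and Pistoia \cite{DMP} in general.

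The statement requires some notation. Let $K\subset M$ be a closed $k$-dimensional submanifold, with normal bundle $NK$, normal Laplacian $\Delta^\perp$ and shape operators $A_X$. Let $(E_a)$ and $(E_i)$ be orthonormal frames of $TK$ and $NK$. Our convention is that $\langle R(X,Y)Y,X\rangle$ is the sectional curvature of an orthonormal pair. For normal vectors $X,Y$ put
$$\Q^\top(X,Y)=\sum_a\langle R(E_a,X)Y,E_a\rangle+\tr(A_XA_Y),\qquad
\Q^\perp(X,Y)=\sum_i\langle R(E_i,X)Y,E_i\rangle .$$
The submanifold is \emph{minimal} if $\tr A_X=0$ for all $X$. It is \emph{non-degenerate} if the Jacobi operator $\mathcal J\Phi=-\Delta^\perp\Phi-\Q^\top(\Phi,\cdot)$ has trivial kernel. The quadratic form and the geometric potential of \cite{DMP} are
$$\Q=\Q^\top+\tfrac13\Q^\perp,\qquad \Omega=\frac{3(N-2)}{4(N-1)}\tr\Q .$$
The width of the concentrating solutions is determined by the singular equation
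\begin{equation}\label{sing}
-\Delta_Kd+a_N(h-\Omega)\,d\pm\frac{b_N}{d}=0,\quad d>0\ \text{ on }K,
\end{equation}
where
$$a_N=\frac{4(N-1)}{(N-2)(N+2)},\qquad b_N=\frac{(N-2)^2(N-4)}{2(N+2)} .$$
The sign is the same as in \eqref{pb}, so the singularity is attractive below $2^*_{m,k}$ and repulsive above it. A solution of \eqref{sing} is \emph{non-degenerate} if the linearized equation has only the zero solution.

\begin{theorem}\label{main}
Let $K$ be minimal and non-degenerate, with $m-k\ge5$, and let $h$ be smooth near $K$. Fix either sign, and suppose that \eqref{sing} has a non-degenerate solution $d$. Then, for all $\e$ in a set of density one at $0^+$, problem \eqref{pb} has a solution $u_\e$, and as $\e\to0$ in this set
$$|\nabla u_\e|^2\rightharpoonup c_{m,k}\,\delta_K .$$
Here $\delta_K$ is the volume measure of $K$, and
$$c_{m,k}=\int_{\R^N}w^{\frac{2N}{N-2}},\qquad w(\xi)=(N(N-2))^{\frac{N-2}4}(1+|\xi|^2)^{-\frac{N-2}2}.$$
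\end{theorem}

The two signs give the two parts of \cite[Theorem 1.2]{DMP}, which is stated for $m-k\ge7$ and a sequence $\e_n\to0$. Codimensions five and six are among the cases left open there.

\begin{remark}
The introduction of \cite{DMP} asks only for $h\in C^2(M)$, but the proof there treats $h$ as smooth near $K$. Its Proposition 4.2 is stated for a smooth coefficient and is applied to $\mu^2h$, and each step of its Lemma 4.1 differentiates the preceding term twice more along $K$. We have written this tacit assumption into the statement. We do not prove the theorem for potentials that are merely $C^2$ near $K$.
\end{remark}

We keep the usual plan for such problems. One builds a very accurate approximate solution, shows that the small eigenvalues of the linearization move as the parameter varies, counts them, and applies the contraction principle for non-resonant parameters. This plan comes from Malchiodi and Montenegro \cite{mamo}, Mahmoudi, Mazzeo and Pacard \cite{mmp}, and Mahmoudi and Malchiodi \cite{mm}. It was adapted to higher critical exponents in \cite{dmp,dmm}. The counting and the final fixed point in the sup norm are close to those of Pacard, Pacella and Sciunzi \cite{pps}. The modulated bubble and the equations for its parameters are those of \cite{dpv,DMP}. We also use projected bubbles as in \cite{rey}, conormal functions as in \cite[\S18.2]{hor}, power barriers around a submanifold as in \cite{mp}, and the Melnikov point of view of \cite{ab}.

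The proof is shorter for two reasons. First, we apply $P^{-1}$ to an unknown source, so the approximation is global from the start. A single limit problem, with surjective linearization, then produces all orders of accuracy, and only the leading order has to be computed. Second, we never describe the resonant eigenfunctions. In \cite[Section 6]{DMP} the quadratic form is expanded along dilations, translations, the negative mode and their complement. The coupled system is then reduced to an operator on $K$, for which a gap lemma is quoted from \cite{dmm}. Here the Rellich--Pohozaev (virial) identity bounds the velocity of a small eigenvalue from below by the tangential Dirichlet energy of its eigenfunction, and a compactness argument shows that this energy is large.

Section \ref{s2} expands and inverts $P$ in scaled variables, and Section \ref{s3} constructs the approximate solution. Theorem \ref{main} is proved in Section \ref{s4}. Two linear statements used on the way are proved in Sections \ref{s5} and \ref{s6}.

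Apart from textbook elliptic theory \cite{gt}, we quote three classical facts.
\begin{itemize}
\item The Green function of $P$ is symmetric and bounded below by a positive constant \cite[Appendix A]{dhr}.
\item The $j$-th eigenvalue of $P$ is at least $cj^{2/m}$ (Weyl's law).
\item Every $z\in D^{1,2}(\R^N)$ with $-\Delta z=\frac{N+2}{N-2}w^{\frac4{N-2}}z$ is a linear combination of $\partial_1w,\dots,\partial_Nw$ and $\frac{N-2}2w+\xi\cdot\nabla w$ \cite{be}.
\end{itemize}

\section{The operator $-\Delta_g+h$ in scaled variables}\label{s2}

Set
$$p=\frac{N+2}{N-2},\qquad\gamma=\frac{N-2}2,\qquad \e=2\delta^2,\qquad p_\e=p\pm\e .$$
The parameter $\delta$ ranges over $(0,\delta_0]$, and we decrease $\delta_0$ when needed. Constants $c,C>0$ are independent of $\delta$. The substitution $u=\delta^{-2/(p_\e-1)}v$ turns \eqref{pb} into
\begin{equation}\label{eqv}
Pv=\delta^{-2}v^{p_\e},\qquad v>0 .
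\end{equation}

Fix an open tube $T$ around $K$ in which $h$ is smooth. The normal exponential map identifies its points with pairs $(y,x)$, where $y\in K$ and $x\in N_yK$. Components of $x$ refer to a local orthonormal frame. Fix $\chi\in C_c^\infty(T)$ with $0\le\chi\le1$ and $\chi=1$ on a smaller tube $T_0$. Write
$$\xi=x/\delta,\qquad r=\operatorname{dist}(\cdot,K),\qquad\rho=(\delta^2+r^2)^{1/2},\qquad\jx=\rho/\delta .$$
Thus $\jx$ is defined on all of $M$, and equals $(1+|\xi|^2)^{1/2}$ in $T$.

Let $\mathcal V$ consist of $\delta\partial_\delta$ and of the operators $X+\delta Y$, where $X,Y$ are smooth vector fields compactly supported in $T$ and $X$ is tangent to $K$. A function $f$ on $(0,\delta_0]\times M$ belongs to $S^\nu$ if $Df$ is continuous and $O(\jx^{-\nu})$ for every finite, possibly empty, product $D$ of elements of $\mathcal V$. On compact subsets of $T$, in the variables $(\delta,y,\xi)$, this means
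$$|(\delta\partial_\delta)^l\partial_y^I\partial_\xi^Jf|\le C_{l,I,J}\jx^{-\nu-|J|}\qquad\text{for all }l,I,J .$$
The same inequalities for all $(y,\xi)\in NK$ define $S^\nu(NK)$. Similarly, $S(K)$ consists of the functions and sections over $K$ whose derivatives $(\delta\partial_\delta)^l\partial_y^I$ are all bounded. In a formula, a class stands for one of its elements. The following rules are immediate, and we use them without comment.
\begin{itemize}
\item $S^\nu S^{\nu'}\subset S^{\nu+\nu'}$, and multiplication by $\chi$ maps $S^\nu$ and $S^\nu(NK)$ into each other.
\item On $M$ we have $\delta^sS^\nu\subset S^{\nu+s}$ for $s\ge0$. Away from $K$, that is, where $\delta\jx\ge c$, the reverse inclusion holds both on $M$ and on $NK$.
\item If $f\in S^\nu$ and $f\ge c\jx^{-\nu}$, then $f^s\in S^{s\nu}$ for all real $s$, and $\log f\in S^{-1/2}$.
\end{itemize}

Let $X_a$ be the horizontal lift of $\partial_{y_a}$ for the normal connection. It is $\partial_{y_a}$ plus an infinitesimal rotation of the fibre, so it has the same form in $x$ and in $\xi$. With $\tilde g$ the metric of $K$, put
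$$|\nabla_Hf|^2=\tilde g^{ab}X_af\,X_bf,\qquad \Delta_Hf=(\det\tilde g)^{-1/2}X_a\big((\det\tilde g)^{1/2}\tilde g^{ab}X_bf\big),$$
\begin{equation}\label{B}
Bf=-\Delta_Hf-\tfrac13\partial_{\xi_i}\big(\langle R(E_i,\xi)\xi,E_j\rangle\partial_{\xi_j}f\big)+\Q(\xi,\nabla_\xi f)+h(y,0)f .
\end{equation}
The operator $B$ maps each $S^\nu(NK)$ into itself.

\begin{lemma}\label{expand}
If $f\in S^\nu(NK)$, then $\delta^2P(\chi f)=\chi(-\Delta_\xi f+\delta^2Bf)+\delta^3S^{\nu-1}$.
\end{lemma}

\begin{proof}
The vectors $X_a$ and $\partial_{x_i}$ at $(y,x)$ are values of Jacobi fields along $t\mapsto\exp_y(tx)$. After parallel transport to $y$, the Jacobi equation gives
$$X_a=\partial_{y_a}-A_x\partial_{y_a}-\tfrac12R(\partial_{y_a},x)x+O(r^3),\qquad
\partial_{x_i}=E_i-\tfrac16R(E_i,x)x+O(r^3).$$
In this frame the inverse metric is therefore
\begin{equation}\label{metric}
g^{ab}=\tilde g^{ab}+O(r),\qquad g^{ai}=O(r^2),\qquad g^{ij}=\delta_{ij}+\tfrac13\langle R(E_i,x)x,E_j\rangle+O(r^3).
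\end{equation}
Since $\tr A_x=0$, the volume element is $\big(1-\frac12\Q(x,x)+O(r^3)\big)\,dv_{\tilde g}\,dx$. All the remainders are smooth. The divergence form of $\Delta_g$ now shows that $P+\Delta_x-B$ is a sum of terms $a(y,x)\,x^{J'}\partial_x^J\partial_y^I$ with $a$ smooth and $|J'|>|J|$. On the support of $\chi$ such terms send $f$ into $\delta S^{\nu-1}$. So does $[P,\chi]$, which is supported away from $K$.
\end{proof}

Let $G=(\delta^2P)^{-1}$, and let $G_0=(-\Delta_\xi)^{-1}$ be the Newtonian potential on the fibres of $NK$.

\begin{lemma}\label{green}
Let $0<\nu<N-2$. Then
\begin{equation}\label{barrier}
P^{-1}(\rho^{-\nu-2})\le C\rho^{-\nu}.
\end{equation}
Moreover $G$ maps $S^{\nu+2}$ into $S^\nu$, and $G_0$ maps $S^{\nu+2}(NK)$ into $S^\nu(NK)$.
\end{lemma}

\begin{proof}
We have $-\Delta_\xi\jx^{-\nu}\ge\nu(N-2-\nu)\jx^{-\nu-2}$. Hence $G_0\jx^{-\nu-2}\le C\jx^{-\nu}$, and by Lemma \ref{expand}
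$$P(\chi\rho^{-\nu})\ge c\chi\rho^{-\nu-2}-C\rho^{-\nu}\ge\tfrac c2\rho^{-\nu-2}-C' .$$
Applying the positive operator $P^{-1}$ gives \eqref{barrier}.

Let $f\in S^{\nu+2}$ and $\phi=Gf$. We show, by induction on the length of a product $D$ of elements of $\mathcal V$, that
$$|\nabla^jD\phi|\le C\rho^{-j}\jx^{-\nu}.$$
This is meant on $M$ if $j=0$, and on compact subsets of $T$ if $j\ge1$. Commuting $P$ and $D$ gives
$$PD\phi=D(\delta^{-2}f)+\sum_lP_lD_l\phi .$$
Here the $D_l$ are shorter products. The $P_l$ are differential operators on $M$ of order at most two, whose coefficients are compactly supported in $T$ and smooth uniformly in $\delta$. By induction, the $j$-th derivatives of the right side are $O(\rho^{-2-j}\jx^{-\nu})$ in the same sense. Now \eqref{barrier} gives the claim for $j=0$, and interior estimates on balls of radius $c\rho$ give it for $j\ge1$.

Finally, $G_0$ commutes with $\delta\partial_\delta$ and $\partial_y$ at fixed $\xi$. The $\xi$-derivatives are bounded by interior estimates on balls of radius $\jx/2$.
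\end{proof}

Everything above holds, with the same proofs, if the functions depend on a further parameter $t\in[0,t_0]$ and $\partial_t$ is added to the derivatives defining the classes.

\section{Construction of the approximate solution}\label{s3}

Let $\alpha=(\mu,\Phi)\in S(K)$ consist of a function $\mu\ge c$ and a normal section $\Phi$. Define on $NK$
$$W=W_\alpha=\mu^{-\gamma}w\Big(\frac{\xi-\Phi}\mu\Big),\qquad Z_0=\frac{\partial W}{\partial\mu},\qquad Z_j=\frac{\partial W}{\partial\Phi_j}=-\partial_{\xi_j}W\quad(1\le j\le N).$$
These functions lie in $S^{N-2}(NK)$, and they satisfy $-\Delta_\xi W=W^p$ and $G_0(pW^{p-1}Z_j)=Z_j$. The solution $d$ of \eqref{sing} is smooth, and we put $\alpha_0=(d,0)$. Our goal in this section is the following statement.

\begin{proposition}\label{approx}
For every $n$ there are $\alpha\in\alpha_0+\delta^{1/2}S(K)$ and $U\in S^{N-2}$ with the following properties, where $V:=\delta^{-2}p_\e U^{p_\e-1}$ and $L:=P-V$.
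\begin{itemize}
\item[(i)] $U\ge c\jx^{2-N}$ and $U-\chi W_\alpha\in\delta^2S^{N-4}$.
\item[(ii)] $PU-\delta^{-2}U^{p_\e}\in\delta^nS^{N-1}$.
\item[(iii)] For every $f\in S^{N-1}$ there is $\zeta\in S^{N-2}$ with $L\zeta-f\in\delta^{1/2}S^{N-1}$.
\end{itemize}
For each $\delta$, the functions $U$ and $\zeta$ belong to $H^2(M)$.
\end{proposition}

We need one linear result on the fibres. It is proved in Section \ref{s6}.

\begin{proposition}\label{fibre}
Let $\alpha=\alpha_0$. Suppose that $f\in S^{N-1}(NK)$ and that $\int fZ_j\,d\xi=0$ on every fibre for $0\le j\le N$. Then $\varphi-pW^{p-1}G_0\varphi=f$ has a solution $\varphi\in S^{N-1}(NK)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{approx}]
\textbf{Step 1. The ansatz.} For any $\alpha$ as above and any $\psi\in S^{N-1}$, put
$$U=U(\alpha,\psi)=G(\chi W^p+\delta^2\psi),\qquad z=G_0(\chi\psi-BW)\in S^{N-4}(NK).$$
By Lemma \ref{expand},
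$$\delta^2P\big(\chi(W+\delta^2z)\big)=\chi W^p+\delta^2\psi+\delta^3S^{N-3}.$$
We have $\delta^3S^{N-3}\subset\delta^{5/2}S^{N-5/2}$, and $N-\frac92>0$ because $N\ge5$. So Lemma \ref{green} gives
\begin{equation}\label{U}
U=\chi(W+\delta^2z)+\delta^{5/2}S^{N-9/2}.
\end{equation}
In particular $U-\chi W\in\delta^2S^{N-4}$ and $U\in S^{N-2}$.

Next we check that $U\ge c\jx^{2-N}$. This holds in a thin fixed tube, since $|U-\chi W|\le C\rho^2\jx^{2-N}$. Outside that tube $\delta^2G\psi=O(\delta^{N-1})$, while the lower bound on the Green function gives
$$G(\chi W^p)\ge c\delta^{-2}\int_M\chi W^p\ge c\delta^{N-2}.$$
Thus (i) holds for every pair $(\alpha,\psi)$.

We now expand the error
$$\E(\alpha,\psi):=PU-\delta^{-2}U^{p_\e}=\psi+\delta^{-2}(\chi W^p-U^{p_\e}).$$
By (i) and Taylor's formula, $U^{p_\e}=U^p\pm2\delta^2U^p\log U+\delta^4S^{N+1}$. In $T_0$ we also have
$$U^p=W^p+pW^{p-1}(U-W)+\delta^4S^{N-2},\qquad U^p\log U=W^p\log W+\delta^2S^{N-1}.$$
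Inserting \eqref{U}, we obtain in $T_0$
\begin{equation}\label{E}
\E(\alpha,\psi)=\psi-\chi F(\alpha,\chi\psi)+\delta^{1/2}S^{N-1},
\end{equation}
where, for $\varphi\in S^{N-1}(NK)$,
$$F(\alpha,\varphi):=pW^{p-1}G_0(\varphi-BW)\pm2W^p\log W\in S^N(NK).$$
Away from $K$, the functions $\delta^{-2}\chi W^p$, $\delta^{-2}U^{p_\e}$ and $\chi F$ all lie in $\delta S^{N-1}$. Hence \eqref{E} holds on all of $M$. This step remains valid when $\alpha$ and $\psi$ depend on the extra parameter $t$.

\medskip\noindent
\textbf{Step 2. Projections onto the $Z_j$.} We claim that, for all $\alpha$ and $\varphi$,
\begin{equation}\label{M}
\Big(\int\big(\varphi-F(\alpha,\varphi)\big)Z_j\,d\xi\Big)_{j=0}^N=\mathcal M(\alpha):=\Big(c_0\Big[-\Delta_K\mu+a_N(h-\Omega)\mu\pm\frac{b_N}\mu\Big],\ c_1\mathcal J\Phi\Big).
\end{equation}
Here $c_0=\int Z_0^2$ and $c_1=\int Z_1^2$. All integrals in this step are over a fibre, and they converge absolutely because $N\ge5$.

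By scaling and parity, the matrix $(\int Z_iZ_j)$ equals $\operatorname{diag}(c_0,c_1,\dots,c_1)$ and does not depend on $\alpha$. At $\alpha=(1,0)$ we have $Z_0=\gamma w(1-2\jx^{-2})$ and $w^{p-1}=N(N-2)\jx^{-4}$. The recursion $\int\jx^{-2s-2}=(1-\frac N{2s})\int\jx^{-2s}$ then gives
\begin{equation}\label{const}
\int w^2=a_Nc_0,\qquad\frac{2\gamma}{p+1}\int w^{p+1}=b_Nc_0 .
\end{equation}

Since $G_0$ is symmetric and $G_0(pW^{p-1}Z_j)=Z_j$, the integrals in \eqref{M} equal $\int(BW\mp2W^p\log W)Z_j$. By \eqref{B} there are five terms, and they contribute as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|c|c}
&&\text{against }Z_0&\text{against }(Z_1,\dots,Z_N)\\\hline
\text{(a)}&-\Delta_HW&-c_0\Delta_K\mu&-c_1\Delta^\perp\Phi\\
\text{(b)}&-\frac13\partial_i(\langle R(E_i,\xi)\xi,E_j\rangle\partial_jW)&0&\frac13c_1\Q^\perp(\Phi,\cdot)\\
\text{(c)}&\Q(\xi,\nabla_\xi W)&-c_0a_N\Omega\mu&-c_1\Q(\Phi,\cdot)\\
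\text{(d)}&h(y,0)W&c_0a_Nh\mu&0\\
\text{(e)}&\mp2W^p\log W&\pm c_0b_N/\mu&0
\end{array}$$
The columns add up to \eqref{M}, so it remains to justify the rows.

(a) Use geodesic coordinates at a point of $K$ and a radially parallel normal frame. Over that point $\Delta_H=\sum_a\partial_{y_a}^2$. Writing $\alpha=(\alpha^0,\dots,\alpha^N)$, we get
$$\Delta_HW=(\Delta\alpha^i)Z_i+\langle\nabla\alpha^i,\nabla\alpha^l\rangle\,\partial_{\alpha^i}Z_l .$$
The quantity $\int(\partial_{\alpha^i}Z_l)Z_j$ is symmetric in $(i,l)$. It is antisymmetric in $(l,j)$, because $\int Z_lZ_j$ is constant. Hence it vanishes.

(b) After an integration by parts, the entries are the $\alpha$-derivatives of $\frac16\int\langle R(\nabla_\xi W,\xi)\xi,\nabla_\xi W\rangle$. Since $\nabla_\xi W$ is parallel to $\xi-\Phi$, both arguments $\xi$ may be replaced by $\Phi$. The expression then equals $\frac16c_1\Q^\perp(\Phi,\Phi)$.

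(c) Split the first argument as $\xi=\Phi+(\xi-\Phi)$. The part $\Q(\Phi,\nabla_\xi W)$ is odd about $\Phi$ and gives the second entry. The other part is even, and its spherical average is
$$\frac{\tr\Q}N(\xi-\Phi)\cdot\nabla_\xi W=-\frac{\tr\Q}N(\mu Z_0+\gamma W).$$
By (d), its integral against $Z_0$ is $-\frac{\tr\Q}N(1+\gamma a_N)c_0\mu=-c_0a_N\Omega\mu$.

(d), (e) Use \eqref{const}, and differentiate with respect to $\alpha$ the identities
$$\int W^2=\mu^2\int w^2,\qquad\int W^{p+1}=\int w^{p+1},\qquad\int W^{p+1}\log W=\int w^{p+1}(\log w-\gamma\log\mu).$$

\medskip\noindent
\textbf{Step 3. The limit problem.} By \eqref{sing} we have $\mathcal M(\alpha_0)=0$, so $F(\alpha_0,0)$ is orthogonal to the $Z_j$. Proposition \ref{fibre} gives $\varphi_0$ with
$$\varphi_0=F(\alpha_0,\varphi_0)\in S^N(NK).$$
Let $F'$ be the differential of $F$ at $(\alpha_0,\varphi_0)$. It takes values in $S^N(NK)$. We claim that for every $f\in S^{N-1}(NK)$ the equation
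\begin{equation}\label{onto}
\varphi-F'[\beta,\varphi]=f
\end{equation}
has a solution $(\beta,\varphi)\in S(K)\times S^{N-1}(NK)$.

The equation reads $\varphi-pW^{p-1}G_0\varphi=f+F'[\beta,0]$. Differentiate \eqref{M} at $(\alpha_0,\varphi_0)$, where $\varphi-F$ vanishes. This gives $(\int F'[\beta,0]Z_j)_j=-\mathcal M'(\alpha_0)\beta$. So Proposition \ref{fibre} applies as soon as
$$\mathcal M'(\alpha_0)\beta=\Big(\int fZ_j\Big)_{j=0}^N .$$
The operator $\mathcal M'(\alpha_0)$ is elliptic, self-adjoint and independent of $\delta$. The two non-degeneracy hypotheses say that its kernel is trivial. It is therefore invertible on $S(K)$, which proves the claim.

\medskip\noindent
\textbf{Step 4. Iteration.} Call $(\alpha,\psi)$ \emph{admissible} if
$$\alpha-\alpha_0\in\delta^{1/2}S(K),\qquad\psi-\chi\varphi_0\in\delta^{1/2}S^{N-1}.$$
Then $\chi\psi-\varphi_0\in\delta^{1/2}S^{N-1}(NK)$, because $(1-\chi^2)S^N(NK)\subset\delta S^{N-1}(NK)$. In particular \eqref{E} gives $\E(\alpha_0,\chi\varphi_0)\in\delta^{1/2}S^{N-1}$.

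Let $(\alpha,\psi)$ be admissible and let $f\in S^{N-1}$. Solve \eqref{onto} with right side $\chi f$, and put
$$\eta=f+\chi F'[\beta,\varphi],\qquad e(t)=\E(\alpha+t\beta,\psi+t\eta),\quad 0\le t\le t_0,$$
with $t_0$ small and fixed. Note that $\chi\eta-\varphi=(\chi^2-1)F'[\beta,\varphi]\in\delta S^{N-1}(NK)$. By Step 1 with the parameter $t$, the function $e$ and its $t$-derivatives lie in $S^{N-1}$, and
$$e'(0)=\eta-\chi\,DF(\alpha,\chi\psi)[\beta,\chi\eta]+\delta^{1/2}S^{N-1}.$$
In the middle term replace $(\alpha,\chi\psi,\chi\eta)$ by $(\alpha_0,\varphi_0,\varphi)$. By the formula for $F$ and the mean value theorem, the change lies in $\delta^{1/2}S^N$. Hence
\begin{equation}\label{corr}
e'(0)=f+\delta^{1/2}S^{N-1}.
\end{equation}
On the other hand $e'(0)=L\zeta$, where $\zeta=\partial_t|_{t=0}U(\alpha+t\beta,\psi+t\eta)\in S^{N-2}$. Thus (iii) holds for every admissible pair.

Suppose now that $\E(\alpha,\psi)=-\delta^sf$, with $s\ge\frac12$ and $f\in S^{N-1}$. By \eqref{corr} and Taylor's formula,
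$$e(\delta^s)=e(0)+\delta^se'(0)+\delta^{2s}S^{N-1}\in\delta^{s+1/2}S^{N-1}.$$
The pair $(\alpha+\delta^s\beta,\psi+\delta^s\eta)$ is again admissible. Starting from $(\alpha_0,\chi\varphi_0)$, we reach (ii) in finitely many steps. Finally, $U$ and $\zeta$ lie in $H^2(M)$ because they are images of continuous functions under $G$.
\end{proof}

\section{From the approximation to a solution}\label{s4}

From now on $\alpha$, $U$, $V$ and $L$ are given by Proposition \ref{approx} with $n=7m$. The operator $L$ is self-adjoint on $L^2(M)$ and has discrete spectrum. Call $\delta$ \emph{resonant} if $L$ has an eigenvalue in $(-\delta^{m+2},\delta^{m+2})$. The next statement is proved in Section \ref{s5}.

\begin{proposition}\label{gap}
As $\tau\to0$, the resonant $\delta\in[\tau,2\tau]$ form a set of measure $O(\tau^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gap}, the values $\e=2\delta^2$ with $\delta$ non-resonant have density one at $0^+$. Fix a small non-resonant $\delta$. Since $|V|\le C\delta^{-2}$, the local maximum estimate on balls of radius $\delta$ gives
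$$\|\phi\|_\infty\le C\big(\delta^{-m/2}\|\phi\|_2+\delta^2\|L\phi\|_\infty\big)\le C\delta^{-3m/2-2}\|L\phi\|_\infty .$$
As $m\ge6$, the norm of $L^{-1}$ on $C^0(M)$ is at most $\delta^{-2m}$.

Let $\E=PU-\delta^{-2}U^{p_\e}=O(\delta^{7m})$. A positive function $v=U+\phi$ solves \eqref{eqv} if
$$\phi=L^{-1}\big(\mathcal N(\phi)-\E\big),\qquad\mathcal N(\phi)=\delta^{-2}\big[(U+\phi)^{p_\e}-U^{p_\e}-p_\e U^{p_\e-1}\phi\big].$$
On the ball $\|\phi\|_\infty\le\delta^{4m}$ of $C^0(M)$ we have $c\delta^{N-2}\le U+\phi\le C$. Since $p_\e>1$, the Lipschitz constant of $\mathcal N$ on this ball is at most $C\delta^{-N}\delta^{4m}\le\delta^{3m}$. The fixed point map therefore has Lipschitz constant at most $\delta^m$, and its value at $0$ is $O(\delta^{5m})$. So it has a fixed point in the ball. By elliptic regularity, $u_\e=\delta^{-2/(p_\e-1)}v$ is a classical solution of \eqref{pb}.

It remains to identify the limit. We have $u_\e=(1+o(1))\delta^{-\gamma}v$ and $v\le C\jx^{2-N}$. Hence $\int_Mu_\e^2=O(\delta^2)$ and $u_\e^{p_\e+1}\le C\delta^{-N}\jx^{-2N}$. Also $v(y,\delta\xi)\to W_{\alpha_0}(y,\xi)$ pointwise. For $f\in C^\infty(M)$, multiply \eqref{pb} by $fu_\e$ and use dominated convergence:
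$$\int_Mf|\nabla u_\e|^2=\int_Mfu_\e^{p_\e+1}+\int_M\big(\tfrac12\Delta_gf-hf\big)u_\e^2\longrightarrow\int_{\R^N}w^{p+1}\int_Kf .$$
The case $f=1$ bounds the total mass, so the convergence extends to continuous $f$.
\end{proof}

With the value of $b_N$ taken from \cite{DMP}, our computation gives the width $d\sqrt{\e/2}$, rather than the $d\sqrt\e$ indicated there. This has no bearing on the theorem, since multiplying $d$ by a constant changes $b_N$ into any other positive number.

\section{The linearized operator: proof of Proposition \ref{gap}}\label{s5}

A dot denotes $\delta\partial_\delta$ at a fixed point of $M$. By Proposition \ref{approx}(i) and Taylor's formula,
\begin{equation}\label{V}
V\in\delta^{-2}S^4,\qquad V-\chi\bar V\in S^0,\qquad\text{where }\ \bar V=\frac p{(\delta\mu)^2}\,w^{p-1}\Big(\frac{x-\delta\Phi}{\delta\mu}\Big).
\end{equation}
In particular $\rho^2V\le C\jx^{-2}$.

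\begin{lemma}\label{speed}
If $\delta$ is small, $L\phi=\lambda\phi$, $\|\phi\|_2=1$ and $|\lambda|\le\delta$, then $-\int_M\dot V\phi^2\ge1$.
\end{lemma}

\begin{proof}
It suffices to show that $-\int_M\dot V\phi^2\to\infty$ along any sequence of such eigenfunctions with $\delta\to0$.

\medskip\noindent
\textbf{Step 1. A fixed part of the mass lies within $O(\delta)$ of $K$.} Multiply the equation by $\rho^2\phi$. Since $|\nabla\rho|\le1$ and $\rho^2V\le C$, we get
\begin{equation}\label{cacc}
\int_M\rho^2|\nabla\phi|^2\le C .
\end{equation}
Next, use Cauchy--Schwarz for the positive symmetric kernel of $P^{-1}$, and then \eqref{barrier} with $\nu=\frac52$ and $\nu=\frac12$. For every $f\in L^2(M)$,
$$\int_M(P^{-1}f)^2\le\int_MP^{-1}(\rho^{-9/2})\,P^{-1}(\rho^{9/2}f^2)\le C\int_MP^{-1}(\rho^{-5/2})\,\rho^{9/2}f^2\le C\int_M\rho^4f^2 .$$
With $f=P\phi=(V+\lambda)\phi$ this gives $1\le C\|\jx^{-2}\phi\|_2+C\delta$. Hence, for a fixed large $R_0$,
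\begin{equation}\label{mass}
\int_{\{r\le R_0\delta\}}\phi^2\ge c .
\end{equation}

\medskip\noindent
\textbf{Step 2. The tangential energy $\int_{T_0}|\nabla_H\phi|^2$ tends to infinity.} Suppose it is bounded along a subsequence. Then, by \eqref{cacc}, the functions $\tilde\phi(y,\xi)=\delta^{N/2}\phi(y,\delta\xi)$ are bounded in $H^1_{\rm loc}(NK)$. A further subsequence converges in $L^2_{\rm loc}(NK)$, and the limit is non-zero by \eqref{mass}.

Now take $f\in C_c^\infty(NK)$, and regard $f(y,x/\delta)$ as an element of $S^{N-1}$. Let $\zeta$ be given by Proposition \ref{approx}(iii). Since $\|\jx^{2-N}\|_{L^2(M)}\le C\delta^{N/2}$,
$$\delta^{-N/2}\int_Mf\phi=\delta^{-N/2}\int_M\big(\lambda\zeta-(L\zeta-f)\big)\phi=O(\delta^{1/2}).$$
So the limit of $\tilde\phi$ is orthogonal to every such $f$, a contradiction.

\medskip\noindent
\textbf{Step 3. The virial identity.} Varying $\delta$ only dilates and translates $\bar V$ in each fibre. To record this, put
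$$\sigma=1+\dot\mu/\mu=1+O(\delta^{1/2}),\qquad\Psi=\dot\Phi+(1-\sigma)\Phi,\qquad Y=\chi\,(\sigma x+\delta\Psi)\cdot\nabla_x .$$
The chain rule gives $(\delta\partial_\delta+2\sigma+Y)\bar V=0$ in $T_0$. Away from $K$ we have $V\in S^0$. Hence, by \eqref{V},
\begin{equation}\label{dotV}
-\dot V=2\chi\sigma V+YV+O(1)\quad\text{on }M .
\end{equation}
The function $\chi\sigma$ and the field $Y$ are supported in $T$ and bounded in $C^\infty$. Multiply the equation $-\Delta_g\phi=(V+\lambda-h)\phi$ first by $\chi\sigma\phi$, and then by $2Y\phi+(\dv Y)\phi$. Integrating by parts, and using $\|\phi\|_2=1$, we find
\begin{align*}
\int_M\chi\sigma V\phi^2&=\int_M\chi\sigma|\nabla\phi|^2+O(1),\\
\int_M(YV)\phi^2&=-2\int_M\langle\nabla_{\nabla\phi}Y,\nabla\phi\rangle+O(1)=\int_M(\mathcal L_Yg^{-1})(d\phi,d\phi)+O(1),
\end{align*}
where $\mathcal L_Y$ is the Lie derivative. Together with \eqref{dotV} this gives
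$$-\int_M\dot V\phi^2=\int_M\big(2\chi\sigma g^{-1}+\mathcal L_Yg^{-1}\big)(d\phi,d\phi)+O(1).$$

Outside $T_0$ the integrand is $O(\rho^2|\nabla\phi|^2)$. In $T_0$, by \eqref{metric},
$$g^{-1}=g^{ab}X_a\otimes X_b+\sum_i\partial_{x_i}\otimes\partial_{x_i}+O(r^2).$$
There $|Y|\le C\rho$, $[Y,X_a]=O(\rho)$ and $[Y,\partial_{x_i}]=-\sigma\partial_{x_i}$. So the operator $2\sigma+\mathcal L_Y$ annihilates the middle term, and it sends the smooth remainder $O(r^2)$ to $O(\rho^2)$. The integrand in $T_0$ is therefore
$$2\sigma|\nabla_H\phi|^2+O\big(\rho|\nabla_H\phi||\nabla\phi|+\rho^2|\nabla\phi|^2\big)\ge|\nabla_H\phi|^2-C\rho^2|\nabla\phi|^2 .$$
By \eqref{cacc} and Step 2,
\[-\int_M\dot V\phi^2\ge\int_{T_0}|\nabla_H\phi|^2-C\longrightarrow\infty .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $\lambda_1(\delta)\le\lambda_2(\delta)\le\cdots$ be the eigenvalues of $L$. The map $\delta\mapsto V_\delta\in C^0(M)$ is $C^1$, so each $\lambda_j$ is locally Lipschitz by the min-max principle.

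Suppose $\lambda_j$ is differentiable at $\delta$. Take $\delta_l\to\delta$, with $\delta_l\ne\delta$, and normalized eigenfunctions $\phi_l$ for $\lambda_j(\delta_l)$. They are bounded in $H^2$, so a subsequence converges in $L^2$ to a normalized eigenfunction $\phi$ for $\lambda_j(\delta)$. By self-adjointness,
$$\big(\lambda_j(\delta_l)-\lambda_j(\delta)\big)\int_M\phi_l\phi=-\int_M(V_{\delta_l}-V_\delta)\phi_l\phi .$$
It follows that $\delta\lambda_j'(\delta)=-\int_M\dot V\phi^2$. By Lemma \ref{speed}, $\lambda_j'\ge1$ almost everywhere on the set where $|\lambda_j|\le\delta$.

Put $\kappa=(2\tau)^{m+2}$, so that $\kappa\le\tau$. On $[\tau,2\tau]$ the Lipschitz function $\max\{-\kappa,\min\{\kappa,\lambda_j\}\}$ is non-decreasing, and its derivative is at least $1$ almost everywhere on $\{|\lambda_j|<\kappa\}$. This set therefore has measure at most $2\kappa$. It is empty unless $j\le C\tau^{-m}$, because $\lambda_j\ge cj^{2/m}-C\tau^{-2}$. Hence the resonant set has measure at most $C\tau^{-m}\kappa=O(\tau^2)$.
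\end{proof}

\section{Proof of Proposition \ref{fibre}}\label{s6}

The substitution $\xi\mapsto d(y)\xi$ preserves the classes $S^\nu(NK)$ and reduces the problem to the case $W=w$. Let $\mathcal X$ be the Banach space of continuous functions on $\R^N$ with finite norm $\sup\jx^{N-1}|\varphi|$. Let $\mathcal X_0$ be the closed subspace orthogonal to $Z_0,\dots,Z_N$.

The operator $\mathcal K=pw^{p-1}G_0$ is compact on $\mathcal X$, since the image of the unit ball is uniformly $O(\jx^{-N-1})$ and locally bounded in $C^1$. It preserves $\mathcal X_0$, since $\int(\mathcal K\varphi)Z_j=\int\varphi Z_j$.

Suppose that $\varphi=\mathcal K\varphi\in\mathcal X_0$. As $\mathcal X\subset L^{2N/(N+2)}(\R^N)$, the function $z=G_0\varphi$ lies in $D^{1,2}(\R^N)$, and it solves $-\Delta z=pw^{p-1}z$. By \cite{be} it is a combination of the $Z_j$. Then $0=\int\varphi z=\int pw^{p-1}z^2$, so $\varphi=0$. By the Fredholm alternative, $I-\mathcal K$ is invertible on $\mathcal X_0$.

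Define $\varphi=(I-\mathcal K)^{-1}f$ on each fibre. The inverse commutes with $O(N)$, so $\varphi$ does not depend on the normal frame. It also commutes with $\delta\partial_\delta$ and $\partial_y$. Therefore $z=G_0\varphi$ and all its derivatives $(\delta\partial_\delta)^l\partial_y^Iz$ are $O(\jx^{3-N})$. They solve $-\Delta_\xi z-pw^{p-1}z=f$ and the correspondingly differentiated equations. Interior estimates on balls of radius $\jx/2$ give $z\in S^{N-3}(NK)$. Hence $\varphi=f+pw^{p-1}z\in S^{N-1}(NK)$. \qed

\begin{thebibliography}{99}

\bibitem{ab} A. Ambrosetti, M. Badiale, \emph{Homoclinics: Poincar\'e--Melnikov type results via a variational approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 233--252.

\bibitem{be} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{dpv} J. D\'avila, A. Pistoia, G. Vaira, \emph{Bubbling solutions for supercritical problems on manifolds}, arXiv:1403.2513.

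\bibitem{dmm} M. del Pino, F. Mahmoudi, M. Musso, \emph{Bubbling on boundary submanifolds for the Lin--Ni--Takagi problem at higher critical exponents}, J. Eur. Math. Soc. 16 (2014), 1687--1748.

\bibitem{dmp} M. del Pino, M. Musso, F. Pacard, \emph{Bubbling along boundary geodesics near the second critical exponent}, J. Eur. Math. Soc. 12 (2010), 1553--1605.

\bibitem{DMP} S. Deng, M. Musso, A. Pistoia, \emph{Concentration on minimal submanifolds for a Yamabe type problem}, arXiv:1409.7321. Numbering refers to this version.

\bibitem{dhr} O. Druet, E. Hebey, F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.

\bibitem{gmp} M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Blowing-up solutions concentrating along minimal submanifolds for some supercritical elliptic problems on Riemannian manifolds}, arXiv:1401.5411.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

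\bibitem{hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{mm} F. Mahmoudi, A. Malchiodi, \emph{Concentration on minimal submanifolds for a singularly perturbed Neumann problem}, Adv. Math. 209 (2007), 460--525.

\bibitem{mmp} F. Mahmoudi, R. Mazzeo, F. Pacard, \emph{Constant mean curvature hypersurfaces condensing on a submanifold}, Geom. Funct. Anal. 16 (2006), 924--958.

\bibitem{mamo} A. Malchiodi, M. Montenegro, \emph{Multidimensional boundary layers for a singularly perturbed Neumann problem}, Duke Math. J. 124 (2004), 105--143.

\bibitem{mp} R. Mazzeo, F. Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. 44 (1996), 331--370.

\bibitem{mpv} A. M. Micheletti, A. Pistoia, J. V\'etois, \emph{Blow-up solutions for asymptotically critical elliptic equations on Riemannian manifolds}, Indiana Univ. Math. J. 58 (2009), 1719--1746.

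\bibitem{pps} F. Pacard, F. Pacella, B. Sciunzi, \emph{Solutions of semilinear elliptic equations in tubes}, arXiv:1210.1705.

\bibitem{rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}
\end{document}
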